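\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\soc}{soc}
\newcommand{\St}{\mathrm{St}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\gC}{\widetilde{\mathcal{C}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\gT}{\widetilde{T}}
\newcommand{\gP}{\widetilde{P}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\he}{\hat{\eta}}

\begin{document}

\title[Liftings of PIMs and Lusztig's Formula]{On Liftings of Projective Indecomposable $G_{(1)}$-Modules and Lusztig's Character Formula}
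\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple simply connected algebraic group in characteristic $p$, with Coxeter number $h$. The projective indecomposable modules (PIMs) for the Frobenius kernel $G_{(1)}$ are known to lift to $G$ when $p\ge 2h-4$. We show that for $p>h$ the only possible obstacle is a failure of Lusztig's character formula. A PIM of $p$-regular weight lifts to $G$ whenever it has the dimension which that formula predicts. If the formula holds for all restricted weights, then Donkin's tilting module conjecture holds for $G$. We also prove, in every characteristic, that a PIM which is the restriction of a tilting module has no other $G$-structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $h$ be its Coxeter number. Humphreys and Verma \cite{HV} expected that every projective indecomposable module (PIM) for the Frobenius kernel $G_{(1)}$ would carry a compatible action of $G$. Donkin \cite{D} later predicted that a specific tilting module supplies this action. Jantzen's construction settles both conjectures for $p\ge 2h-2$ \cite[II.11.11]{J}, and Bendel, Nakano, Pillen, and Sobaje lowered the bound to $2h-4$ \cite{BNPS3}. The same authors found that Donkin's conjecture can fail for $p<h$ \cite{BNPS1}, and have conjectured that it holds for $p\ge h$ \cite{BNPS4}. In their first counterexample the PIM lifts nonetheless, as Donkin and Geranios have shown \cite{DG}.

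Sobaje \cite{S1} treated the lifting problem as a question about an extension of $G$ by a unipotent group. He obtained lifts to certain subgroup schemes $G_{(1)}H$, and took these as evidence that the PIMs of $SL_n$ lift to $G$ for $p>h$. He also pointed out that neither conjecture addresses the uniqueness of a lift.

In this paper we show that for $p>h$ both conjectures follow from Lusztig's character formula. For lifting, the implication holds one weight at a time. Lusztig's formula predicts a dimension for each PIM, namely that of the corresponding PIM for the small quantum group, and the true dimension is never smaller. We prove that a PIM of $p$-regular weight lifts to $G$ as soon as the two agree (Theorem \ref{lift}). If Lusztig's formula holds for all restricted weights, then every PIM, regular or not, is the restriction of the tilting module named by Donkin (Theorem \ref{donkin}). Finally, with no condition on $p$, such a PIM has exactly one $G$-structure (Theorem \ref{unique}).

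The lifts are built inside a graded version of the principal block, which we recall in Section 2. In Section 3 we show that the hypothesis on dimensions rules out any repetition of the socle of a PIM in the degree of that socle. In Section 4 we use this to single out the lift inside an injective hull, so that no cohomological obstruction has to be computed. The main theorems are deduced in Section 5.

We do not decide whether either conjecture holds throughout the range $h<p<2h-4$. By work of Williamson \cite{W}, Lusztig's formula can fail in this range when the rank is large, so our hypothesis is a real restriction. What we prove is that for $p>h$ a counterexample to either conjecture must come with a counterexample to Lusztig's formula.

We work only with the first Frobenius kernel. Donkin's conjecture for $G_{(1)}$ implies it for every $G_{(r)}$ \cite[Proposition 2.2.2]{BNPS2}.

Our arguments rest on the graded Finkelberg--Mirkovi\'c theorem of Achar and Riche \cite{AR1} and on the tilting character formula of Achar, Makisumi, Riche, and Williamson \cite{AMRW}. The use of gradings in the lifting problem goes back to Parshall and Scott \cite{PS}, who proved analogues of the conjecture for modules with a forced grading. Lusztig's formula was used in \cite{BNPS2} to verify Donkin's conjecture for $G_2$ with $p=7$, and a geometric form of that conjecture is studied in \cite{AR2}. Uniqueness of lifts follows from \cite[Section 4.3]{BNPS4} when all induced modules have good $p$-filtrations.

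\section{Preliminaries/Recollections}

\subsection{Notation}
We follow \cite{J}, and all modules are finite dimensional. Fix a maximal torus $T$, with character group $X$, dominant weights $X_+$, and $p^r$-restricted weights $X_r$. The simple, Weyl, induced, and indecomposable tilting modules of highest weight $x$ are $L(x)$, $\Delta(x)$, $\nabla(x)$, and $T(x)$. The injective hull of $L(\lambda)$ over $G_{(r)}$ is $Q_r(\lambda)$, and over $G_{(r)}T$ it is $\hQ_r(\lambda)$. We put
$$\nu_r=(p^r-1)\rho,\qquad \St_r=L(\nu_r),\qquad \hgt(\xi)=\sum_{\alpha>0}\langle \xi,\alpha^\vee\rangle .$$
For $\lambda\in X_1$ let $\hl=2\nu_1+w_0\lambda$. The map $\lambda\mapsto\hl$ is a bijection from $X_1$ onto $\nu_1+X_1$.

Let $\R=\mathbb{Z}[X]^W$, which has the Weyl characters $\chi(\mu)$, $\mu \in X_+$, as a basis. We write $f_0$ for the coefficient of $e^0$ in $f\in\R$. The bilinear form $(f,g)\mapsto (fg)_0$ on $\R$ is nondegenerate.

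For any $G$-module $M$ there are $G$-modules $V_\eta$ with
\begin{equation}\label{socle}
\soc_{G_{(r)}}M\cong\bigoplus_{\eta\in X_r}L(\eta)\otimes V_\eta^{(r)}.
\end{equation}
Suppose that $M$ is injective over $G_{(r)}$. Then over $G_{(r)}T$ it is the direct sum of the modules $\hQ_r(\eta+p^r\sigma)$, with $\sigma$ running over the weights of $V_\eta$ counted with multiplicity. Such a summand has highest weight $2\nu_r+w_0\eta+p^r\sigma$ \cite[II.11.6]{J}. Moreover, the Lyndon--Hochschild--Serre spectral sequence gives
\begin{equation}\label{lhs}
\Ext^i_G(L(\eta+p^r\mu),M)\cong\Ext^i_G(L(\mu),V_\eta)\qquad(\eta\in X_r,\ \mu\in X_+).
\end{equation}
The module $T(x)$ is injective over $G_{(r)}$ if $x\in\nu_r+X_+$. If $x\in\nu_1+X_+$, then $T(x)\otimes T(\mu)^{(1)}$ is tilting for every $\mu\in X_+$ \cite[II.E.8, II.E.9]{J}. In particular $\hQ_1(\lambda)$ is a $G_{(1)}T$-summand of $T(\hl)$.

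\subsection{The Conjectures of Humphreys--Verma, Donkin, and Lusztig}
The first conjecture asks for a $G$-module which restricts to $Q_1(\lambda)$. The second asserts that $T(\hl)$ is such a module, or equivalently that $\dim T(\hl)=\dim Q_1(\lambda)$.

From now on we assume that $p>h$, except in Theorem \ref{unique}. Let $U_\zeta$ be Lusztig's quantum group at a complex primitive $p$-th root of unity, with simple modules $L_\zeta(x)$ and indecomposable tilting modules $T_\zeta(x)$. By \cite{A,APW}, the module $T_\zeta(x)$ is projective exactly when $x\in\nu_1+X_+$, the module $T_\zeta(\hl)$ restricts to the projective cover of $L_\zeta(\lambda)$ for the small quantum group, and
\begin{equation}\label{qtensor}
T_\zeta(\hl+p\mu)\cong T_\zeta(\hl)\otimes V(\mu)^{[1]}\qquad(\lambda\in X_1,\ \mu\in X_+).
\end{equation}
Here $V(\mu)^{[1]}$ is the Frobenius pullback of the complex simple module of highest weight $\mu$.

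We say that \textit{Lusztig's formula holds for $G$} if $\ch L(\lambda)=\ch L_\zeta(\lambda)$ for all $p$-regular $\lambda\in X_1$. We say that $Q_1(\lambda)$ has the \textit{expected dimension} if
$$\dim Q_1(\lambda)=\dim T_\zeta(\hl).$$
The right side can be computed from Kazhdan--Lusztig polynomials. The reciprocity law for baby Verma modules \cite[II.11.4]{J} holds in both settings. It shows that Lusztig's formula is equivalent to the equalities $\ch\hQ_1(\lambda)=\ch T_\zeta(\hl)$ for all $p$-regular $\lambda\in X_1$.

\subsection{From Representations to Graded Objects}
Let $\mathbf{X}$ be the set of dominant weights of the form $w\cdot 0+p\mu$, with $w\in W$ and $\mu\in X$, and let $\Lambda=\mathbf{X}\cap X_1$. Let $\C$ be the category of $G$-modules whose composition factors have highest weights in $\mathbf{X}$.

\begin{thm}\label{graded}\cite{AR1}
There is a graded highest weight category $\gC$, with weights $\mathbf{X}$ and shift functor $\langle 1\rangle$, and an exact faithful functor $F:\gC\to\C$ with $F\circ\langle1\rangle\cong F$, such that the following hold.
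\begin{enumerate}
\item The functor $F$ takes simple, standard, costandard, and indecomposable tilting objects to modules of the same kind and highest weight. It induces isomorphisms
$$\bigoplus_{j\in\mathbb{Z}}\Ext^i_{\gC}(Y,Z\langle j\rangle)\cong\Ext^i_G(FY,FZ).$$
\item The monoidal category of $G$-modules acts on $\gC$ by a biexact functor $(Y,M)\mapsto Y\star M$ which commutes with shifts, and $F(Y\star M)\cong FY\otimes M^{(1)}$.
\end{enumerate}
\end{thm}

Here $\gC$ is the category of mixed perverse sheaves on the affine Grassmannian of the dual group which are constructible along Iwahori orbits. The action is by convolution. Under the equivalence of \cite{ARd} with coherent sheaves on the Springer resolution it becomes the tensor product. Since $G$-modules have duals, $-\star M$ is both left and right adjoint to $-\star M^*$.

\subsection{Graded Tilting Characters}
The Grothendieck group of $\gC$ is a free $\mathbb{Z}[v,v^{-1}]$-module on the standard objects, with $v$ acting by the shift. The ring $\R$ acts on it through $\star$, and it carries the $\mathbb{Z}$-bilinear form
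$$\langle [Y],[Z]\rangle=\sum_i(-1)^i\dim\Ext^i_{\gC}(Y,Z).$$
The same construction with complex coefficients gives a graded version $\gC_\zeta$ of the corresponding category of $U_\zeta$-modules \cite{ABG}. The two Grothendieck groups are the same module for the affine Hecke algebra. We identify them by matching standard objects, which preserves the classes of costandard objects, the action of $\R$, and the form.

For $x\in\mathbf{X}$, let $\gT(x)$ be the self-dual indecomposable tilting object of $\gC$ with highest weight $x$. Let $\tau_x$ be the class of the analogous object of $\gC_\zeta$.

\begin{thm}\label{characters}
Let $x,z\in\mathbf{X}$.
\begin{enumerate}
\item $\langle\tau_x,\tau_z\rangle=\delta_{x,z}$.
\item $\tau_{\he}\,\chi(\mu)=\tau_{\he+p\mu}$ for all $\eta\in\Lambda$ and $\mu\in X_+$.
\item $[\gT(x)]=\tau_x+\sum_{z<x}a_{z,x}\tau_z$, with $a_{z,x}\in\mathbb{N}[v,v^{-1}]$.
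\item Suppose that $x'<x$ lies in $\mathbf{X}$, is the reflection of $x$ in a wall of its alcove, and satisfies $[\gT(x')]=\tau_{x'}$. Then each $a_{z,x}$ is an integer. It is zero unless $T_\zeta(z)$ is a summand of the translate of $T_\zeta(x')$ through that wall.
\end{enumerate}
\end{thm}

These statements are known, and we indicate their sources. The graded multiplicities in $\tau_x$ are the antispherical Kazhdan--Lusztig polynomials $n_{y,x}$, and those in $\gT(x)$ are their $p$-canonical analogues \cite{Soe,AMRW}. The number in (1) is the constant term of $\sum_y n_{y,x}n_{y,z}$, and $n_{y,x}$ has no constant term for $y\ne x$. Part (2) is \eqref{qtensor}, with no shift because both sides are self-dual. Parts (3) and (4) hold because the $p$-canonical basis is a nonnegative combination of the Kazhdan--Lusztig basis and has nonnegative structure constants \cite{JW}.

\section{Further Results}

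Fix $\lambda\in\Lambda$, and set
$$P_r=T(\hl+p\nu_r),\qquad \gP_r=\gT(\hl+p\nu_r).$$
For large $r$ these modules behave as Donkin's conjecture predicts. This observation is due to Sobaje \cite{S2}. We prove the form that we need by Jantzen's truncation argument.

\begin{lemma}\label{deep}
Let $c\ge0$. The following hold for all sufficiently large $r$.
\begin{enumerate}
\item If $i>0$ and $\xi\in X_+$ satisfies $\hgt(\xi)\le\hgt(\nu_{r+1})+c$, then
$$\Ext^i_G(L(\xi),P_r)=0=\Ext^i_G(P_r,L(\xi)).$$
\item The socle and the head of $P_r$ are both isomorphic to $L(\lambda)\otimes\St_r^{(1)}$.
\item $\ch P_r=\ch\hQ_1(\lambda)\cdot\ch\St_r^{(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The highest weight of $P_r$ is $\nu_{r+1}+\lambda^\circ$, where $\lambda^\circ=\nu_1+w_0\lambda \in X_1$. Thus $P_r$ is injective over $G_{(r+1)}$. Let $b=\hgt(\lambda^\circ)$ and $q=p^{r+1}$. We may assume that $c\ge b$, and we take $r$ so large that $q>b+c$.

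Write the $G_{(r+1)}$-socle of $P_r$ as in \eqref{socle}. If $\sigma$ is a dominant weight of $V_\eta$, then $2\nu_{r+1}+w_0\eta+q\sigma$ is a weight of $P_r$, so that
$$\big(\hgt(\nu_{r+1})-\hgt(\eta)\big)+q\hgt(\sigma)\le b.$$
Both terms on the left are nonnegative. Hence $G$ acts trivially on every $V_\eta$, and $\hgt(\eta)\ge\hgt(\nu_{r+1})-b$ whenever $V_\eta\neq0$.

Now let $\xi=\eta+q\mu$ be as in (1), with $\eta \in X_{r+1}$. If $V_\eta\ne0$, then $q\hgt(\mu)\le b+c$, so $\mu=0$. Since $H^i(G,k)=0$ for $i>0$, the first equality in (1) follows from \eqref{lhs}. The second follows by contravariant duality.

It follows that $P_r$ is an indecomposable injective object among the $G$-modules whose weights have height at most $\hgt(\nu_{r+1})+c$. Its $G$-socle is therefore simple. Its $G_{(r+1)}$-socle is semisimple over $G$, so it is a single $L(\eta)$. Comparing highest weights gives $\eta=\lambda+p\nu_r$, and (2) follows.

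Finally, write the $G_{(1)}$-socle of $P_r$ as $\bigoplus_{\eta \in X_1} L(\eta)\otimes U_\eta^{(1)}$. The $G_{(r)}$-socle of $U_\eta$ is zero for $\eta\ne\lambda$, and is $\St_r$ for $\eta=\lambda$. As $\St_r$ is injective over $G_{(r)}$, we get $U_\lambda=\St_r$, which proves (3).
\end{proof}

By Theorem \ref{characters}(3) and \eqref{qtensor}, $\ch P_r$ is the sum of $\ch T_\zeta(\hl)\cdot\ch\St_r^{(1)}$ and the character of a $U_\zeta$-module. Hence $\dim Q_1(\lambda)\ge\dim T_\zeta(\hl)$. If equality holds, then $\ch\hQ_1(\lambda)=\ch T_\zeta(\hl)$, and for large $r$ we have
\begin{equation}\label{classP}
[\gP_r]=\tau_{\hl+p\nu_r}=\tau_{\hl}\,\chi(\nu_r).
\end{equation}

We next sort the simple objects of $\gC$. By Steinberg's tensor product theorem, each of them can be written uniquely as $E\star L(\mu)$, where $\mu\in X_+$ and $E$ is a simple object for which $FE$ has restricted highest weight. We call $E$ its \textit{type}. Note that $E$ and $E\langle j\rangle$ are different types when $j\ne0$. For $Y\in\gC$ define
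$$m_E(Y)=\sum_{\mu\in X_+}[Y:E\star L(\mu)]\,\ch L(\mu)\in\R .$$
Let $\K_E$ be the Serre subcategory of objects with no composition factor of type $E$, that is, with $m_E(Y)=0$.

\begin{lemma}\label{types}
Let $E$ be a type, $Y\in\gC$, and $M$ a $G$-module.
\begin{enumerate}
\item $m_E(Y\star M)=m_E(Y)\ch M$. In particular $\K_E$ is stable under $-\star M$.
\item If $Y$ has no nonzero subobject in $\K_E$, then neither does $Y\star M$. The same is true for quotients.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the action is associative and biexact. For (2), let $K\in\K_E$. Then $K\star M^*\in\K_E$, so
$$\Hom(K,Y\star M)\cong\Hom(K\star M^*,Y)=0.$$
The argument for quotients is dual.
\end{proof}

\begin{lemma}\label{summand}
If $x\in\mathbf{X}\cap(\nu_1+X_+)$ and $\mu\in X_+$, then $\gT(x+p\mu)$ is a direct summand of $\gT(x)\star T(\mu)$.
\end{lemma}

\begin{proof}
The image of $\gT(x)\star T(\mu)$ under $F$ is tilting. By Theorem \ref{graded}(1) and the $\Ext$-criterion for standard and costandard filtrations, the object itself is tilting. Its highest weight $x+p\mu$ has multiplicity one, so it has a summand $\gT(x+p\mu)\langle j\rangle$, and $v^j$ is the coefficient of $\tau_{x+p\mu}$ in its class. This coefficient is $1$ by Theorem \ref{characters}(2) and (3).
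\end{proof}

For large $r$, Lemma \ref{deep} shows that $\gP_r$ has a simple socle $E\star\St_r$ and a simple head $E'\star\St_r$, where $FE\cong FE'\cong L(\lambda)$. The types $E$ and $E'$ do not depend on $r$. Indeed, $\gP_{r+1}$ is a summand of $\gP_r\star T(\nu_{r+1}-\nu_r)$, and by Lemma \ref{types}(2) the latter has no nonzero subobject in $\K_E$ and no nonzero quotient in $\K_{E'}$. We keep the symbols $E$ and $E'$ for these two types from now on.

\begin{prop}\label{multiplicity}
Suppose that $Q_1(\lambda)$ has the expected dimension. Let $Y\in\gC$ have class $\sum_{\eta\in\Lambda}\tau_{\he}f_\eta$, with all $f_\eta\in\R$. Then $m_E(Y)=m_{E'}(Y)=f_\lambda$.
\end{prop}

\begin{proof}
Let $M$ be any $G$-module. We take $r$ large in comparison with $Y$ and $M$, put $Z=Y\star M\star\St_r$, and compute $\langle[Z],[\gP_r]\rangle$ in two ways. We use Brauer's formula: if $g=\sum_\sigma g_\sigma e^\sigma\in\R$, then
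$$g\,\chi(\nu_r)=\sum_\sigma g_\sigma\,\chi(\nu_r+\sigma),$$
and for large $r$ every $\nu_r+\sigma$ that occurs is dominant.

By \eqref{classP} and Theorem \ref{characters}(1) and (2), the number $\langle[Z],[\gP_r]\rangle$ is the coefficient of $\chi(\nu_r)$ in $f_\lambda\cdot\ch M\cdot\chi(\nu_r)$. This coefficient is $(f_\lambda\ch M)_0$.

On the other hand, the weights of $FZ$ have height at most $\hgt(\nu_{r+1})+c$, where $c$ depends only on $Y$ and $M$. Lemma \ref{deep} therefore gives
$$\langle[Z],[\gP_r]\rangle=[Z:E\star\St_r].$$
This is the coefficient of $\ch\St_r$ when $m_E(Y)\cdot\ch M\cdot\chi(\nu_r)$ is written in terms of simple characters. The block of $\St_r$ contains only highest weights in $\nu_r+p^rX$ \cite[II.7.2]{J}. So for large $r$, the module $\St_r$ is not a composition factor of $\nabla(\nu_r+\sigma)$ for any of the nonzero $\sigma$ in question, and the coefficient is $(m_E(Y)\ch M)_0$.

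Thus $(f_\lambda\ch M)_0=(m_E(Y)\ch M)_0$ for every $M$, which forces $m_E(Y)=f_\lambda$. The same computation with $\langle[\gP_r],[Z]\rangle$ shows that $m_{E'}(Y)=f_\lambda$.
\end{proof}

\section{Graded Extensions of $L(\lambda)$}

We keep $\lambda$, $E$, and $E'$ as above. The lift will be the largest extension of $E$, inside an injective hull, in which the type $E$ does not occur a second time.

\begin{prop}\label{construction}
If $Q_1(\lambda)$ has the expected dimension, then there is an object $Q\in\gC$ such that $FQ\cong Q_1(\lambda)$ over $G_{(1)}$.
\end{prop}

\begin{proof}
Fix a large $r$, and write $S=\St_r$. By \eqref{classP} and Proposition \ref{multiplicity} we have $m_E(\gP_r)=\ch S$. So the socle is the only composition factor of $\gP_r$ of type $E$, which means that
\begin{equation}\label{onlyonce}
\gP_r/(E\star S)\in\K_E .
\end{equation}

Choose a finite set $\pi\subseteq\mathbf{X}$ which is closed downwards and contains the highest weights of all composition factors of $\gP_r\star S^*$. Let $\gC_\pi$ be the corresponding Serre subcategory. It contains $E$ and has enough injectives, and we let $I$ be the injective hull of $E$ in $\gC_\pi$. Define $E\subseteq Q\subseteq I$ by taking $Q/E$ to be the largest subobject of $I/E$ which lies in $\K_E$. Then $I/Q$ has no nonzero subobject in $\K_E$.

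We first show that $\dim FQ\ge\dim Q_1(\lambda)$. Since $I$ is injective in $\gC_\pi$, the restriction map
$$\Hom(\gP_r\star S^*,I)\rightarrow\Hom(E\star S\star S^*,I)$$
is surjective. By adjunction, the inclusion $E\star S\subseteq I\star S$ extends to a morphism $\phi:\gP_r\to I\star S$. This is injective, because it is injective on the socle. By \eqref{onlyonce}, the image of $\gP_r$ in $(I/Q)\star S$ lies in $\K_E$, so it is zero by Lemma \ref{types}(2). Thus $\phi$ embeds $\gP_r$ in $Q\star S$, and the inequality follows from Lemma \ref{deep}(3).

We next show that $FQ$ has a simple $G_{(1)}$-socle. By Theorem \ref{graded}(1), the $G$-socle of $FI$ is $L(\lambda)$. Hence its $G_{(1)}$-socle is $L(\lambda)\otimes V^{(1)}$, for some $G$-module $V$ with socle $k$. The object $E\star V$ lies in $\gC_\pi$ and has simple socle $E$, so it is isomorphic to a subobject $R$ of $I$. The module $FR$ is semisimple over $G_{(1)}$, and by dimensions it is the whole $G_{(1)}$-socle of $FI$. All composition factors of $R$ have type $E$, while $Q$ has only one factor of this type. Therefore $R\cap Q=E$, and
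$$\soc_{G_{(1)}}FQ=FR\cap FQ=L(\lambda).$$

It follows that $FQ$ embeds in $Q_1(\lambda)$ over $G_{(1)}$. By the first step, this embedding is an isomorphism.
\end{proof}

Proposition \ref{construction} does not assert that the lift is tilting. The next result gives a condition under which $T(\hl)$ is a lift. The idea is to descend a direct sum decomposition along the functor $-\star\St_r$.

\begin{prop}\label{descent}
Suppose that $Q_1(\lambda)$ has the expected dimension, and that
$$[\gT(\hl)]=\sum_{\eta\in\Lambda}\tau_{\he}f_\eta\qquad\text{with all } f_\eta\in\R.$$
Then $\dim T(\hl)=\dim Q_1(\lambda)$, and $[\gT(\hl)]=\tau_{\hl}$.
\end{prop}

\begin{proof}
Put $N=\gT(\hl)$ and $S=\St_r$, with $r$ large. Theorem \ref{characters}(2) and (3) show that $f_\lambda=1$. By Lemma \ref{summand} we can write
$$N\star S=\gP_r\oplus Z.$$
By Proposition \ref{multiplicity}, each of $m_E$ and $m_{E'}$ takes the value $\ch S$ on both $N\star S$ and $\gP_r$. Hence $Z$ lies in $\K_E$ and in $\K_{E'}$. Since $\gP_r$ has no nonzero subobject in $\K_E$, the largest subobject of $N\star S$ in $\K_E$ is $Z$. Since $\gP_r$ has no nonzero quotient in $\K_{E'}$, the smallest subobject of $N\star S$ with quotient in $\K_{E'}$ is $\gP_r$.

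Let $A$ be the largest subobject of $N$ in $\K_E$, and let $A'$ be the smallest subobject of $N$ with $N/A'\in\K_{E'}$. By Lemma \ref{types}, both constructions commute with $-\star S$. Therefore $A\star S=Z$ and $A'\star S=\gP_r$. The natural map $A\oplus A'\to N$ thus becomes an isomorphism after applying $-\star S$. This functor is exact and kills no nonzero object, so $N=A\oplus A'$.

As $N$ is indecomposable and $A'\ne0$, we get $A=0$, and so $N\star S=\gP_r$. Lemma \ref{deep}(3) now gives $\dim T(\hl)=\dim Q_1(\lambda)=\dim T_\zeta(\hl)$. By Theorem \ref{characters}(3), all the $a_{z,\hl}$ must vanish.
\end{proof}

\section{Specific Applications to the Lifting Problem}

Translation functors commute with restriction from $G$ to $G_{(1)}T$. Let $\mu\in X_1$ lie in the upper closure of the alcove of a $p$-regular weight $\lambda\in X_1$. Then translation from $\mu$ to $\lambda$ takes $\hQ_1(\mu)$ to $\hQ_1(\lambda)$, and $T(\hat\mu)$ to $T(\hl)$ \cite[II.11.10, II.E.11]{J}. It is an equivalence if $\mu$ is also $p$-regular, and the same is true for $U_\zeta$.

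\begin{thm}\label{lift}
Let $p>h$, and let $\lambda\in X_1$ be $p$-regular. If $Q_1(\lambda)$ has the expected dimension, then $Q_1(\lambda)$ lifts to $G$.
\end{thm}

\begin{proof}
The alcove of $\lambda$ contains a weight $\lambda'\in\Lambda$. Translation between $\lambda$ and $\lambda'$ preserves the number of factors in a baby Verma filtration, for $G_{(1)}T$ and for the small quantum group alike. So $Q_1(\lambda')$ also has the expected dimension, and it lifts to $G$ by Proposition \ref{construction}. The lift has socle $L(\lambda')$, so it restricts to $\hQ_1(\lambda')$ over $G_{(1)}T$. Its translate is a lift of $Q_1(\lambda)$.
\end{proof}

\begin{thm}\label{donkin}
Let $p>h$, and suppose that Lusztig's formula holds for $G$. Then $T(\hl)\cong\hQ_1(\lambda)$ over $G_{(1)}T$ for every $\lambda\in X_1$.
\end{thm}

\begin{proof}
By hypothesis, $Q_1(\lambda)$ has the expected dimension for every $\lambda\in\Lambda$. We show that $[\gT(\hl)]=\tau_{\hl}$ for these weights, by induction on $\hgt(\hl)$.

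The alcoves containing the weights $\hl$ fill the convex region
$$p<\langle x+\rho,\alpha^\vee\rangle<2p\qquad(\alpha\text{ simple}).$$
The lowest of them has $\nu_1$ in its closure. If $\hl$ lies in this alcove, then $T(\hl)$ and $T_\zeta(\hl)$ are both translates of the Steinberg module. They have the same character, and the claim follows from Theorem \ref{characters}(3).

Otherwise, reflecting $\hl$ in a suitable wall of its alcove gives a weight $x'<\hl$ in the same region. By induction $[\gT(x')]=\tau_{x'}$. The module $T_\zeta(x')$ is projective, and so is its translate through this wall. By Theorem \ref{characters}(4), the class $[\gT(\hl)]$ is therefore an integral combination of classes $\tau_z$ with $z\in\nu_1+X_+$. Each such $z$ has the form $\he+p\mu$, with $\eta\in\Lambda$ and $\mu\in X_+$, and then $\tau_z=\tau_{\he}\chi(\mu)$. Proposition \ref{descent} now applies and completes the induction.

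Thus $T(\hl)\cong\hQ_1(\lambda)$ for all $\lambda\in\Lambda$. An arbitrary $\mu\in X_1$ lies in the upper closure of the alcove of some $\lambda\in\Lambda$. Write $T(\hat\mu)\cong\hQ_1(\mu)\oplus M$ over $G_{(1)}T$. Translating to $\lambda$ shows that the translate of $M$ is zero. Translation off a wall kills no nonzero module, so $M=0$.
\end{proof}

We finish with the uniqueness question. The proof makes no use of gradings.

\begin{thm}\label{unique}
Let $p$ be any prime, and let $\lambda\in X_1$ be such that $T(\hl)\cong Q_1(\lambda)$ over $G_{(1)}$. Then every $G$-module $M$ which restricts to $Q_1(\lambda)$ is isomorphic to $T(\hl)$.
\end{thm}

\begin{proof}
The $G_{(1)}$-socle of $M$ is the $G$-module $L(\lambda)$. So both $M$ and $T(\hl)$ restrict to $\hQ_1(\lambda)$ over $G_{(1)}T$. Let $C^\bullet$ be the minimal tilting complex of $M$ \cite{Gr}. This is a bounded complex of tilting modules which is isomorphic to $M$ in the derived category, and in which no component of the differential between indecomposable summands is an isomorphism. In particular, a component between two copies of $T(x)$ vanishes on the $x$-weight space. Applying this to the maximal weights of $C^\bullet$, we see that $T(\hl)$ occurs exactly once, in degree $0$, and that all other summands have smaller highest weight.

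Suppose that there are other summands. Let $x$ be maximal among their highest weights, and let $c_i$ be the multiplicity of $T(x)$ in $C^i$. Let $Z$ be the baby Verma module for $G_{(1)}T$ of highest weight $x$, and let $Z'$ be its contravariant dual.

We claim that every composite $Z\to T(\hl)\to Z'$ vanishes on the $x$-weight space. Let $P$ be the indecomposable projective $G_{(1)}T$-module with highest weight $x$. It has $Z$ as a submodule and $Z'$ as a quotient. Since $T(\hl)$ is injective and projective over $G_{(1)}T$, the two maps give rise to maps $P\to T(\hl)\to P$. If the claim failed, their composite would be nonzero in weight $x$, hence an automorphism of $P$. This is impossible, as $T(\hl)$ is indecomposable over $G_{(1)}T$ and $x\ne\hl$.

Now apply $\Hom_{G_{(1)}T}(Z,-)$ to $C^\bullet$. By Frobenius reciprocity and weight considerations, $\Ext^i_{G_{(1)}T}(Z,Y)=0$ for all $i\ge0$ if $Y$ has no weight $\ge x$. For $Y=T(x)$ these groups vanish when $i>0$, and for $i=0$ we get the $x$-weight space. They also vanish for $Y=T(\hl)$ and $i>0$, by injectivity. Hence the resulting complex computes $\Ext^\bullet_{G_{(1)}T}(Z,M)$, which is zero in positive degrees.

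For $i>0$, the term of this complex in degree $i$ has dimension $c_i$, and the differential into it is zero. On the copies of $T(x)$ this follows from minimality. On $T(\hl)$ it follows from the claim, since there is a map $T(x)\to Z'$ which is nonzero in weight $x$. Thus $c_i=0$ for $i>0$. The contravariant dual of $M$ is also a lift of $Q_1(\lambda)$, and its minimal complex is the dual of $C^\bullet$. So $c_i=0$ for $i<0$ as well.

The coefficient of $e^x$ in $\ch M-\ch T(\hl)$ is then $c_0>0$. But the two characters are equal. This contradiction shows that $C^\bullet=T(\hl)$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{donkin} for a given $\lambda\in\Lambda$ needs the expected dimension only along one increasing chain of adjacent alcoves, from the alcove of $p\rho$ to that of $\hl$. It also shows that, for $p>h$, Lusztig's formula is equivalent to the equalities $\ch T(\hl)=\ch T_\zeta(\hl)$ for all $\lambda\in\Lambda$. The converse direction follows from the inequalities
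$$\dim T_\zeta(\hl)\le\dim Q_1(\lambda)\le\dim T(\hl).$$
When these conditions hold, Theorems \ref{donkin} and \ref{unique} show that each PIM has exactly one $G$-structure. For $p$-regular weights and $p>h$, the lifting problem remains only for those PIMs which are strictly larger than their quantum counterparts.
\end{remark}

\end{document}
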